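\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M^s}
\newcommand{\calo}{\mathcal O}
\newcommand{\h}{\mathfrak h}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Autoduality of non-Hermitian Yang-Mills connections.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaledin and Verbitsky conjectured that a non-Hermitian Yang-Mills (NHYM)
connection on a bundle with $SU(2)$-invariant Chern classes over a compact
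hyperk\"ahler manifold is autodual, and stated this as a theorem near the
stable Hermitian connections. We find the sharp form of that theorem: near
such a connection, autoduality is equivalent to the vanishing of one Yoneda
bracket. We also obtain an exact criterion at reducible Hermitian
connections. We then show that the conjecture fails on every compact
hyperk\"ahler manifold of real dimension greater than four. On simple
manifolds of these dimensions it fails even for stable bundles, as soon as
some Hermitian autodual connection can be deformed. Finally, the deformation
space of a reducible Hermitian autodual connection need not be quadratic,
which answers a formality question of Meazzini and Onorati.
\end{abstract}

\tableofcontents

\section{Introduction.}

\subsection{An overview}

Let $M$ be a compact connected hyperk\"ahler manifold of real dimension
$4n$, with a fixed induced complex structure $I$. We call $M$ {\bf simple}
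if its holonomy group is $Sp(n)$. Consider connections on a complex vector
bundle $B$ which are not required to preserve a metric. Such a connection is
{\bf NHYM} if its curvature is a primitive $(1,1)$-form, and {\bf autodual}
if its curvature is invariant under the group $SU(2)$ of unit quaternions.
The second condition implies the first, and for $n=1$ they coincide. A
connection is {\bf irreducible} if it has no proper non-zero parallel
subbundles.

Assume that $c_1(B)$ and $c_2(B)$ are $SU(2)$-invariant, as they must be if
an autodual connection exists. Verbitsky \cite{V1} proved that every
Hermitian Yang-Mills connection on $B$ is then autodual. Kaledin and
Verbitsky conjectured the same for all NHYM connections
\cite[Section 1.1 and Question 8.11]{KV}. This matters because their twistor
description of connections applies only to the autodual ones.

Let $\M_0$ be the moduli space of stable holomorphic structures on $B$, and
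let $\M$ be the moduli space of NHYM connections with stable $(0,1)$-part.
There is a forgetful map $\pi:\M\to\M_0$. The $(1,0)$-part of a connection
determines a second, adjoint holomorphic structure $\bar\pi(\nabla)$. Near a
Hermitian point, $\pi\times\bar\pi$ identifies $\M$ with
$\M_0\times\overline{\M_0}$ \cite[Proposition 2.19]{KV}. Theorem 3.11 of
\cite{KV} asserts that a neighbourhood of the Hermitian locus in $\M$
consists of autodual connections. The theorem and the question are both
recalled in the recent paper \cite{W}. We determine the exact range of the
theorem and answer the question.

For a Hermitian autodual connection $\nabla$, let
\[
 C=\{a\in H^1(M,\End B)\ :\ [a,a]=0\in H^2(M,\End B)\}
\]
be the {\bf Yoneda cone}. If $\nabla$ is irreducible, $C$ is a local model
for $\M_0$ \cite{V1}. The nearby points of $\M$ are therefore connections
$\nabla_{a,b}$ labelled by small $a,b\in C$.

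\begin{theorem}\label{local}
Let $\nabla$ be an irreducible Hermitian autodual connection. For
sufficiently small $a,b\in C$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\nabla_{a,b}$ is autodual;
\item[(ii)] $a$ and $b$ lie on a common irreducible component of $C$;
\item[(iii)] $[a,b]=0$ in $H^2(M,\End B)$.
\end{enumerate}
All NHYM connections near $\nabla$ are autodual if and only if the reduction
of $\M_0$ is smooth at $\pi(\nabla)$. In that case the entire irreducible
component of $\M$ through $\nabla$ consists of autodual connections.
\end{theorem}

The smoothness condition can fail, so \cite[Theorem 3.11]{KV} needs this
correction (Example \ref{flat}). Our next result removes the stability
assumption altogether and takes nilpotents into account. A class in
$H^2(M,\End B)$ is called {\bf primitive} if its harmonic representative has
zero contraction with the antiholomorphic symplectic form $\bar\Omega$.

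\begin{theorem}\label{reducible}
Let $\nabla$ be any Hermitian autodual connection, and let
$Y\subset H^2(M,\End B)$ be the span of all brackets of classes in
$H^1(M,\End B)$. The following are equivalent:
\begin{enumerate}
\item[(i)] every NHYM deformation of $\nabla$ over a germ of a complex
space, reduced or not, is autodual;
\item[(ii)] $Y$ contains no non-zero primitive class.
\end{enumerate}
When they hold, all NHYM connections near $\nabla$ are autodual.
\end{theorem}

The conjecture itself holds only in real dimension four.

\begin{theorem}\label{every}
If $n\ge2$, then $M$ carries an irreducible NHYM connection which is not
autodual, on a bundle all of whose Chern classes are $SU(2)$-invariant. If
$M$ is simple, with holomorphic tangent bundle $T$, there are such
connections on $T\oplus S^2T$, arbitrarily close to the Levi-Civita
connection.
\end{theorem}

By \cite[Section 2]{PSZ}, irreducibility is the stability condition proposed
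in \cite[Definition 8.3]{KV}. One might hope to save the conjecture by
requiring both holomorphic structures to be stable, or by keeping only the
connected components of $\M$ which contain Hermitian points. Call $M$
{\bf flexible} if some bundle on $M$ has a smooth curve of Hermitian
autodual connections which are not all gauge equivalent. Flexible simple
manifolds exist for every $n\ge 2$ (Example \ref{mukai}).

\begin{theorem}\label{stable}
Let $M$ be simple, with $n\ge2$.
\begin{enumerate}
\item[(i)] If $M$ is not flexible, then every Hermitian point of every $\M$
is isolated.
\item[(ii)] If $M$ is flexible, then for some $B$ the space $\M$ contains a
Hermitian autodual connection $\nabla^+$ and a non-autodual connection
$\nabla^-$ with
\[ \pi(\nabla^-)=\bar\pi(\nabla^-)=\pi(\nabla^+). \]
They are joined by a path inside the fibre of $\pi$.
\end{enumerate}
\end{theorem}

Thus, on these manifolds, the restriction to Hermitian components saves the
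conjecture only when it makes it vacuous.

It remains to ask whether the description by quadratic equations in Theorem
\ref{local} extends to reducible connections. For unitary flat connections on
a K\"ahler manifold the analogous statement is a theorem of Goldman and
Millson \cite{GM1}. Meazzini and Onorati \cite{MO} showed that autodual
deformations are controlled by the quaternionic Dolbeault DG Lie algebra, and
asked whether this algebra is formal. The answer is negative.

\begin{theorem}\label{nonformal}
Every compact hyperk\"ahler four-manifold carries a Hermitian autodual
connection whose Kuranishi space of NHYM (equivalently, autodual)
deformations is not isomorphic to the germ of a cone defined by homogeneous
quadrics. Its quaternionic Dolbeault DG Lie algebra is not formal.
\end{theorem}

The closest earlier counterexamples are due to Ren \cite{R}, who answered the
parallel Question 8.8 of \cite{KV} by constructing non-flat NHYM connections
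with zero Chern classes. His stable examples live on manifolds which are not
hyperk\"ahler. On flat manifolds we use the same constant-coefficient
ansatz, which he traces to Dallagnol and Jardim. The Hodge theory we need is
that of \cite{V1}. The components of $C$ in Theorem \ref{local} are linear
subspaces; this is due to Verbitsky \cite{V2}, and our proof recovers it.

\subsection{Contents}

\begin{itemize}
\item Section \ref{hodge} recalls Hodge theory for autodual bundles and
reduces the NHYM equation to finite dimensions.
\item Section \ref{near} proves Theorems \ref{local} and \ref{reducible}.
\item Section \ref{arbitrary} constructs non-autodual connections near
reducible Hermitian ones and proves Theorem \ref{every}.
\item Section \ref{stablesec} applies the same construction to stable
bundles and proves Theorem \ref{stable}.
\item Section \ref{quartic} computes an obstruction of order four, which
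gives Theorem \ref{nonformal}.
\item Section \ref{open} states what we leave open.
\end{itemize}

\section{Hodge theory for autodual bundles.}\label{hodge}

\subsection{Connections as pairs of Dolbeault operators}

The complex structure $J$ acts on forms and exchanges the types $(p,q)$ and
$(q,p)$. A connection $\nabla$ is thus encoded by two operators on
$B$-valued $(0,\bullet)$-forms,
\[ D_1=\nabla^{0,1},\qquad D_2=J\nabla^{1,0}J^{-1}. \]
If $\Theta$ is its curvature, then $D_1^2=\Theta^{0,2}$,
$D_2^2=J\Theta^{2,0}$, and the anticommutator $\{D_1,D_2\}$ is the image of
$\Theta^{1,1}$ under
\[
 \Lambda^{1,0}\otimes\Lambda^{0,1}\to\Lambda^{0,2},\qquad
 u\otimes v\mapsto Ju\wedge v .
\]
The kernel of this map consists of the $SU(2)$-invariant forms. From now on
$\Lambda$ denotes contraction with $\bar\Omega$; its composition with the
above map is a non-zero multiple of contraction with the K\"ahler form.
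Hence
\begin{align*}
 \text{NHYM:}&\quad D_1^2=D_2^2=0,\quad \Lambda\{D_1,D_2\}=0;\\
 \text{autodual:}&\quad D_1^2=D_2^2=0,\quad \{D_1,D_2\}=0.
\end{align*}

\subsection{K\"ahler identities and the Yoneda cone}

Fix a Hermitian autodual connection $\nabla=(d_1,d_2)$. For a bundle $F$
with such a connection, write $\LL^p(F)$ for the $F$-valued $(0,p)$-forms.
We omit $F$ when $F=\End B$. By \cite[Section 4]{V1}, after multiplying
$\Lambda$ by a non-zero constant we have
\begin{equation}\label{kahler}
 d_1^*=[\Lambda,d_2],\qquad d_2^*=-[\Lambda,d_1].
\end{equation}
The same identities then hold for each pair
\begin{equation}\label{rotated}
 d=sd_1+td_2,\qquad d'=\bar s d_2-\bar t d_1,\qquad |s|^2+|t|^2=1 .
\end{equation}
All these differentials have the same Laplacian $\Delta$, and it commutes
with $\Lambda$. Let $\HH^p(F)\cong H^p(M,F)$ be the harmonic forms, $H$ the
harmonic projection, and $G$ the Green operator. Elements of $\HH^0$ are
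parallel; let $\HH^0_0$ be the trace-free ones. For $a,b\in\HH^1$ we put
$[a,b]=H(a\wedge b+b\wedge a)$. On sections,
\begin{equation}\label{laplace}
 \Lambda d_1d_2u=-\Delta u .
\end{equation}
Smallness always refers to a fixed Sobolev norm of large order. The solutions
obtained below are smooth by elliptic regularity.

\begin{rem}\label{first}
Every first-order autodual deformation $(\alpha,\beta)$ of $\nabla$ equals
$(H\alpha,H\beta)+(d_1u,d_2u)$ for some $u$. Indeed, $\alpha=H\alpha+d_1u$
and $\beta=H\beta+d_2u'$. The equation $d_1\beta+d_2\alpha=0$ and
\eqref{laplace} show that $u'-u$ is parallel.
\end{rem}

The antilinear map $x\mapsto J\bar x$ takes $\HH^1(F)$ to $\HH^1(F^*)$. The
pairing
\[
 \omega(x,y)=\int_M\Lambda\langle x\wedge y\rangle,\qquad
 x\in\HH^1(F),\quad y\in\HH^1(F^*),
\]
is perfect, because $\omega(x,J\bar x)$ is a fixed non-zero multiple of
$\|x\|^2$. For $\alpha\in\LL^1$ put $\tau\alpha=-J\alpha^\dagger$. The
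unitary connections are those of the form $(d_1+\alpha,d_2+\tau\alpha)$.

For $d$ as in \eqref{rotated} and small $a\in\HH^1$, let $\gamma_d(a)$ be the
small solution of
\begin{equation}\label{kur}
 \gamma=a-d^*G(\gamma\wedge\gamma).
\end{equation}
This also makes sense when $a$ has coefficients in the maximal ideal of a
local Artin algebra. The next lemma is Verbitsky's quadraticity argument.

\begin{lemma}[\cite{V1}]\label{quad}
The form $\gamma_d(a)-a$ is $d'$-exact, and
$H(\gamma_d(a)\wedge\gamma_d(a))=\frac12[a,a]$.
\end{lemma}

\begin{proof}
Expand $\gamma_d(a)$ in powers of $a$. Suppose that the terms of degree less
than $k$ are $d'$-closed. Then so is the term $\psi$ of degree $k$ in
$\gamma\wedge\gamma$, and the term of degree $k$ in $\gamma$ is
$-[\Lambda,d']G\psi=d'\Lambda G\psi$. This proves the first assertion. It
follows that $\gamma\wedge\gamma-a\wedge a$ is $d'$-exact.
\end{proof}

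By Kuranishi's theorem, the small solutions of $(d+\gamma)^2=0$,
$d^*\gamma=0$ are therefore the forms $\gamma_d(a)$ with $a\in C$. The cone
$C\subset\HH^1$ is the same for all $d$. We abbreviate $\gamma_{d_j}$ to
$\gamma_j$. The Chern connection of $d_1+\gamma_1(a)$ has $D_2^2=0$, and
$\tau$ takes $\ker d_1^*$ to $\ker d_2^*$. Thus
\begin{equation}\label{tau}
 \tau C=C,\qquad \tau\gamma_1(a)=\gamma_2(\tau a)\quad(a\in C).
\end{equation}

\subsection{The connections $\nabla_{a,b}$}

By \eqref{laplace} and the implicit function theorem, for small
$a,b\in\HH^1$ there is a unique small $u=u(a,b)\perp\HH^0$ such that
\[
 \nabla_{a,b}=(D_1,D_2)
 =\bigl(d_1+\gamma_1(a),\ e^{-u}(d_2+\gamma_2(b))e^u\bigr)
\]
has $\Lambda\{D_1,D_2\}\in\HH^0$. It depends holomorphically on $(a,b)$. Put
$\Phi(a,b)=H\{D_1,D_2\}$.

\begin{lemma}\label{reduction}
The map $\Lambda\Phi$ takes values in $\HH^0_0$. For $a,b\in C$, the
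connection $\nabla_{a,b}$ is NHYM if and only if $\Lambda\Phi(a,b)=0$.
Moreover,
\[
 u=O(|a||b|),\qquad \Phi(a,b)=[a,b]+O\bigl(|a||b|(|a|+|b|)\bigr).
\]
\end{lemma}

\begin{proof}
For a connection $(d_1+\alpha,d_2+\beta)$ we have
$\tr\{D_1,D_2\}=d_1\tr\beta+d_2\tr\alpha$, which has no harmonic part. This
gives the first assertion, and the second holds by construction. By Lemma
\ref{quad}, $d_2\gamma_1(a)=d_1\gamma_2(b)=0$. Hence $u$ and $\{D_1,D_2\}$
vanish when $a=0$ or $b=0$. The bilinear term of $\{D_1,D_2\}$ is
$a\wedge b+b\wedge a$ plus an element of the image of $d_1d_2$.
\end{proof}

\begin{lemma}\label{hermitian}
Let $\mathfrak g\subset\End B$ be a parallel bundle of complex Lie
subalgebras, closed under $\dagger$, all of whose parallel sections are
scalar. For small $a,b\in C\cap\HH^1(\mathfrak g)$, the connection
$\nabla_{a,b}$ is NHYM, and $\nabla_{a,\tau a}$ is gauge equivalent to a
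Hermitian autodual connection.
\end{lemma}

\begin{proof}
The construction of $\nabla_{a,b}$ takes place inside $\mathfrak g$, so
$\Lambda\Phi(a,b)$ is scalar and trace-free, hence zero.

Let $g=e^v$, where $v$ is a self-adjoint section of $\mathfrak g$ with
$\int\tr v=0$. By \eqref{tau}, the connection
\[
 \bigl(g^{-1}(d_1+\gamma_1(a))g,\ g(d_2+\gamma_2(\tau a))g^{-1}\bigr)
\]
is unitary. The linearization of its Yang-Mills equation in $v$ at the origin
is $2\Delta$, so the equation has a small solution. By uniqueness of $u$, the
resulting connection is gauge equivalent to $\nabla_{a,\tau a}$. It is
autodual by the theorem of \cite{V1} recalled in the Introduction.
\end{proof}

\section{The autodual locus near a Hermitian connection.}\label{near}

\subsection{Irreducible connections}

Let $\nabla$ be irreducible, and let $d$ be as in \eqref{rotated}. By the
implicit function theorem, each integrable operator near $d$ is conjugate, by
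a unique small $e^v$ with $\int\tr v=0$, to an operator $d+\gamma_d(k)$. Call
$k\in C$ its {\bf coordinate}. A NHYM connection near $\nabla$ whose
operators $D_1,D_2$ have coordinates $a,b$ is gauge equivalent to
$\nabla_{a,b}$, by uniqueness of $u$. Together with Lemma \ref{hermitian},
this is the local identification of $\M$ with $C\times C$ from
\cite[Proposition 2.19]{KV}.

\begin{proof}[Proof of Theorem \ref{local}]
Let $C_i$ be the irreducible components of $C$. They are cones, so their
intersections with a ball about the origin are irreducible. We work in a
small such ball. Let $Z\subset C\times C$ be the analytic subset where
$\nabla_{a,b}$ is autodual.

Take $(a,b)\in Z$. For every $(s,t)\in S^3$, the operator $sD_1+tD_2$ is
integrable and close to $sd_1+td_2$. Let $k(s,t)\in C$ be its coordinate.
The equation which fixes the gauge depends real-analytically on $(s,t)$, and
its linearization is always $\Delta$. Thus $k:S^3\to C$ is defined everywhere
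and is real-analytic. Since $S^3$ is connected, the image of $k$ lies in one
component. As $k(1,0)=a$ and $k(0,1)=b$, we obtain
\begin{equation}\label{inclusion}
 Z\subset\bigcup_i C_i\times C_i .
\end{equation}

By Lemma \ref{hermitian}, $Z$ contains the graph of $\tau$. Over the regular
part of $C_i$, this graph is a totally real submanifold of maximal dimension
in $C_i\times\tau C_i$. Hence $C_i\times\tau C_i\subset Z$. Comparison with
\eqref{inclusion} gives $\tau C_i=C_i$ and equality in \eqref{inclusion}. So
(i) and (ii) are equivalent.

If $a,b\in C_i$, then $\Phi(ta,tb)=0$ for small $t$, and Lemma
\ref{reduction} gives $[a,b]=0$. Conversely, if $a,b\in C$ and $[a,b]=0$,
then the span of $a$ and $b$ lies in $C$, hence in one component. So (ii) and
(iii) are equivalent.

We have also shown that the linear span of $C_i$ lies in $C$, so $C_i$ is a
linear subspace. Therefore $Z=C\times C$ exactly when the reduction of $C$ is
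smooth. The last assertion follows because the autodual locus is a closed
analytic subset of $\M$.
\end{proof}

\begin{example}\label{flat}
Let $\Gamma\subset\mathbb H^3$ be the lattice of triples $(m_1,m_2,m_3)$ with
integer coordinates and with $\operatorname{Re}(m_1+m_2+m_3)$ even. On
$\mathbb H^3/\Gamma$ consider the hyperk\"ahler automorphisms
\[
 g_1(q)=(q_1+\tfrac12,-q_2,-q_3),\qquad
 g_2(q)=(-q_1,q_2+\tfrac12,\tfrac12-q_3).
\]
The maps $g_1^2$, $g_2^2$ and $(g_1g_2)^2$ are all equal to the same
translation of order two. Hence $g_1,g_2$ generate the quaternion group of
order eight. It acts freely, since each non-trivial subgroup contains that
translation. Let $M$ be the quotient.

Send $g_1,g_2$ to anticommuting matrices $\sigma_1,\sigma_2\in SU(2)$ with
square $-1$. This defines an irreducible flat unitary bundle on $M$. If $z_k$
is an $I$-linear coordinate on the $k$-th copy of $\mathbb H$, the connection
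\begin{equation}\label{constant}
 d+\eps(\sigma_1\,d\bar z_1+\sigma_2\,dz_2)
\end{equation}
descends to this bundle. Its curvature
$2\eps^2\sigma_1\sigma_2\,d\bar z_1\wedge dz_2$ is a primitive $(1,1)$-form.
It is not invariant, since $J\,dz_2\wedge d\bar z_1\ne0$. As $\eps\to0$ we
get non-autodual points of $\M$ converging to a Hermitian point.

The proof of \cite[Theorem 3.11]{KV} produces an autodual neighbourhood of
each Hermitian point inside its fibre of $\pi$. The example shows that the
size of these neighbourhoods need not be locally bounded below.
\end{example}

\subsection{Arbitrary Hermitian connections}

\begin{proof}[Proof of Theorem \ref{reducible}]
Assume (ii). By Krull's intersection theorem it suffices to treat a NHYM
deformation $(D_1,D_2)$ over a local Artin algebra $(R,\mathfrak m)$. By
induction on the length of $R$, we may suppose that $\phi=\{D_1,D_2\}$ has
coefficients in an ideal annihilated by $\mathfrak m$.

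Since $D_1^2=D_2^2=0$, both operators commute with $\phi$. This reads
$d_1\phi=d_2\phi=0$. As $\Lambda\phi=0$, the identities \eqref{kahler} show
that $\phi$ is harmonic. Now put
\[
 d=\frac{d_1+d_2}{\sqrt2},\qquad d+\gamma=\frac{D_1+D_2}{\sqrt2},
 \qquad\text{so that}\quad d\gamma+\gamma\wedge\gamma=\frac\phi2 .
\]
A gauge transformation congruent to $1$ modulo $\mathfrak m$ does not change
$\phi$, and we can use one to arrange $d^*\gamma=0$. Since $G\phi=0$, the
Hodge decomposition of $\gamma$ is then equation \eqref{kur}, with
$a=H\gamma$. Lemma \ref{quad} gives $\phi=[a,a]\in Y\otimes R$. But $\phi$ is
primitive, so $\phi=0$. This proves (i).

The NHYM equations are elliptic modulo gauge \cite[Proposition 2.7]{KV}. So
all NHYM connections near $\nabla$ occur, up to gauge, in one
finite-dimensional analytic family, and the last assertion follows from (i).

Conversely, let $\phi=\sum_i[a_i,b_i]$ be non-zero and primitive. Let $R$
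have the basis $1,s_i,t_i,\eps$, where $s_it_i=\eps$ and all other products
of the elements $s_i,t_i,\eps$ vanish. Since $\Lambda\phi=0$, we can solve
$\Delta u=\Lambda\sum(a_i\wedge b_i+b_i\wedge a_i)$. The deformation
\[
 D_1=d_1+\sum s_ia_i,\qquad D_2=d_2+\sum t_ib_i+\eps\,d_2u
\]
is NHYM by \eqref{laplace}, and $H\{D_1,D_2\}=\eps\phi\ne0$.
\end{proof}

\begin{rem}
If $\nabla$ is irreducible, then $\Lambda Y\subset\HH^0_0=0$. Condition (ii)
then says that $Y=0$, that is, the holomorphic bundle is unobstructed.
Bottini \cite{Bo} proved that the tangent bundle of a generalized Kummer
fourfold is obstructed. Its Levi-Civita connection therefore has
infinitesimal NHYM deformations which are not autodual.
\end{rem}

\section{Non-autodual connections on an arbitrary hyperk\"ahler manifold.}
\label{arbitrary}

\subsection{Three lemmas}

We keep the notation of Section \ref{hodge}. The first lemma produces NHYM
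connections from cohomological data.

\begin{lemma}\label{branch}
Let $a\in C$, and let $v\mapsto b(v)\in C$ be holomorphic near the origin of
a vector space. Suppose that $[a,b(0)]$ is non-zero and primitive, and that
$v\mapsto\Lambda[a,b(v)]\in\HH^0_0$ is a submersion at $0$. Then there is a
holomorphic map $v(t,s)$, with $v(0,0)=0$, such that
$\nabla_{ta,\,sb(v(t,s))}$ is NHYM for all small $t,s$. This connection is
not autodual when $ts\neq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{reduction}, $\Phi(ta,sb(v))=ts\,\Psi(t,s,v)$, where $\Psi$ is
holomorphic and $\Psi(0,0,v)=[a,b(v)]$. Solve $\Lambda\Psi=0$ by the implicit
function theorem. The form $\Psi$ itself stays non-zero.
\end{proof}

The second lemma controls parallel subbundles.

\begin{lemma}\label{limit}
Let $\nabla_j=(d_1+t_j\alpha_j,\,d_2+t_j\beta_j)$, where $0\ne t_j\to0$ and
$\alpha_j\to\alpha$, $\beta_j\to\beta$ uniformly. Let $Q_j$ be a
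$\nabla_j$-parallel subbundle. Then a subsequence of the $Q_j$ converges
uniformly to a $\nabla$-parallel subbundle $Q$, which is preserved by
$H\alpha$ and $H\beta$.
\end{lemma}

\begin{proof}
Choose a subsequence which converges at one point, and use parallel
transport. For large $j$, the bundle $Q_j$ is the graph of a map
$f_j:Q\to Q^\perp$, with $f_j\to0$ uniformly. Its invariance gives
\[ d_1f_j+t_j\bigl(\alpha_j'+O(|f_j|)\bigr)=0, \]
where $\alpha_j'$ is the component of $\alpha_j$ in $\Hom(Q,Q^\perp)$. Apply
$H$, divide by $t_j$ and pass to the limit. The same argument applies to
$\beta$.
\end{proof}

The third lemma is where the dimension of a simple manifold enters.

\begin{lemma}\label{product}
Let $M$ be simple, with $n\ge2$, and let $F,F'$ be Hermitian autodual
bundles. The product $H^1(F)\otimes H^1(F')\to H^2(F\otimes F')$ is
injective.
\end{lemma}

\begin{proof}
We have $H^2(\calo)=\C\bar\Omega$. So for $x\in H^1(F)$ and $y\in H^1(F^*)$,
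the class $\langle x\wedge y\rangle$ equals $c\,\omega(x,y)\bar\Omega$, with
a constant $c\ne0$. Multiply the image of $x\otimes x'$ by that of
$y\otimes y'$ and contract. The result is
\[ -c^2\omega(x,y)\,\omega(x',y')\,\bar\Omega^2\in H^4(\calo). \]
The class $\bar\Omega^2$ is non-zero, and $\omega\otimes\omega$ is a perfect
pairing.
\end{proof}

\subsection{Proof of Theorem \ref{every}}

{\bf Simple manifolds.} Identify $T$ with $T^*$ by the symplectic form, and
let $B=T\oplus S^2T$. The two summands are irreducible and not isomorphic.
The Atiyah class of $T$ lies in $H^1(S^3T)$ \cite{Ka}. It is non-zero, because
$c_2(M)\neq0$ on a compact Ricci-flat K\"ahler manifold which is not flat.
The K\"ahler class is a non-zero element of $H^1(T)$. Using contraction and
multiplication respectively, regard these two classes as
\[
 a\in\HH^1(\Hom(S^2T,T)),\qquad b\in\HH^1(\Hom(T,S^2T)).
\]
Put $b(v)=b+v\,\tau a$ for $v\in\C$. The forms $a$ and $b(v)$ are strictly
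triangular, so they lie in $C$.

The block of $[a,b]$ in $\End(S^2T)$ is the image of the product of the two
classes under the parallel map
\[
 T\otimes S^3T\to S^2T\otimes S^2T,\qquad
 t^{e,ijk}\mapsto t^{e,ijk}+t^{i,ejk}.
\]
This map is injective: a tensor which is skew in $e,i$ and symmetric in $i,j$
is zero. A parallel injection splits, so $[a,b]\ne0$ by Lemma \ref{product}.

An element of $\HH^0_0\cong\C$ is determined by its trace on $T$. For
$\Lambda[a,b(v)]$, this trace is a non-zero multiple of $\omega(a,b(v))$.
There is no non-zero parallel map $T\otimes S^3T\to\calo$, so
$\omega(a,b)=0$, whereas $\omega(a,\tau a)\ne0$. Hence Lemma \ref{branch}
applies. Take $s=t$ small and non-zero. Neither summand of $B$ is preserved
by both $a$ and $b$, so the resulting connection is irreducible by Lemma
\ref{limit}.

\medskip\noindent
{\bf Products of two four-manifolds.} Each factor carries irreducible
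$SU(2)$-instantons of arbitrarily large charge \cite{T}. By Riemann--Roch we
may choose them with $h^1\ge2$. Let $F_1,F_2$ be their pullbacks, and let
$B=\calo\oplus F_1\oplus F_2$. Choose non-zero classes
\[
 x_i\in\HH^1(\Hom(\calo,F_i)),\qquad y_i\in\HH^1(\Hom(F_i,\calo)),\qquad
 \omega(x_i,y_i)=0 .
\]
Put $a=y_1+y_2$ and $b(v)=\sum_i(x_i+v_i\tau y_i)$. The trace of
$\Lambda[a,b(v)]$ on $F_i$ is a non-zero multiple of $v_i$. The block
$x_1\otimes y_2$ of $[a,b(0)]$ is non-zero by the K\"unneth formula. No
proper non-zero sum of the three summands is preserved by both $a$ and
$b(0)$. We conclude as before.

\medskip\noindent
{\bf Tori of real dimension at least eight.} Use the connection
\eqref{constant} on the trivial bundle, with $z_1,z_2$ taken on two
orthogonal quaternionic lines. A parallel line subbundle would be preserved
by the curvature. It would therefore be a constant eigenline of
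$\sigma_1\sigma_2$, and $\sigma_1$ preserves no such line.

\medskip\noindent
{\bf The general case.} There is a finite Galois cover $f:\widetilde M\to M$
which is a hyperk\"ahler product of a torus and simple manifolds \cite{Be}.
Since $n\ge2$, either one factor has real dimension at least eight, or there
are two factors of real dimension four. Pulling back one of the above
examples, we obtain an irreducible non-autodual NHYM bundle $\widetilde B$ on
$\widetilde M$ with invariant Chern classes.

Let $B$ be a minimal non-zero parallel subbundle of $f_*\widetilde B$. The
bundle $f^*f_*\widetilde B$ is the direct sum of the irreducible connections
$g^*\widetilde B$, where $g$ runs through the deck group. Hence $f^*B$ is
isomorphic to a sum of some of them. Deck transformations preserve the
hyperk\"ahler structure, so $B$ is NHYM and not autodual. Its Chern classes
are invariant, since $f^*$ is injective and $SU(2)$-equivariant on real
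cohomology. \qed

\section{Non-autodual connections on stable bundles.}\label{stablesec}

In this section $M$ is simple and $n\ge2$. In particular, $M$ is simply
connected and $H^1(M,\calo)=0$.

\subsection{Flexible manifolds}

\begin{example}\label{mukai}
Choose $r>n$ and a K3 surface $S$ whose Picard group is generated by an ample
class $h$ with $h^2=2r+2n-2$. Let $M$ be the moduli space of stable sheaves
with Mukai vector $(r,h,1)$. It is a simple hyperk\"ahler manifold of real
dimension $4n$ \cite{OG}. These sheaves are slope stable. They are locally
free, because otherwise the double dual would have a Mukai vector of square
at most $2n-2-2r<-2$. Thus $M$ is a moduli space of projective instantons, a
Mukai dual of $S$ in the sense of \cite{KV}.

For the $L^2$-metric on $M$, the universal connection on the adjoint bundle
over $S\times M$ is Hermitian autodual \cite[Theorem 4]{BJ}. Restrict it to
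the slices $\{p\}\times M$. The derivative of this family along
$\xi\in T_pS$ is the mixed curvature $\Theta(\xi,\cdot)$. Up to sign, it
sends an infinitesimal deformation $\alpha$ of an instanton to
$\operatorname{ad}\alpha(\xi)$, so it is non-zero for some $\xi$. Replacing
$\xi$ by $J\xi$ shows that its $(0,1)$-part is closed for $d_2$ as well as
for $d_1$. It is therefore harmonic by \eqref{kahler}, and orthogonal to the
gauge orbit. Hence $M$ is flexible.
\end{example}

\begin{lemma}\label{simplefactor}
If $M$ is flexible, there is a Hermitian autodual bundle $\h$ of simple
complex Lie algebras, whose holonomy is the full compact adjoint group, and a
non-zero $x\in\HH^1(\h)$ with $[x,x]=[x,\tau x]=0$.
\end{lemma}

\begin{proof}
Let $\nabla_t$ be a curve as in the definition of flexibility, on a bundle
$E$. A unitary connection is determined up to gauge by the traces of its
holonomies, so one such trace has non-zero derivative on some interval. By
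the Ambrose--Singer theorem, the dimension of the holonomy algebra is lower
semicontinuous. It is therefore constant on a smaller interval, where the
algebra varies continuously. Assume that this interval contains $0$.

Let $x$ be the harmonic part of the $(0,1)$-component of the derivative at
$0$. The derivative is not tangent to the gauge orbit, so $x\ne0$ by Remark
\ref{first}. The second-order terms of the autoduality equations give
$[x,x]=[x,\tau x]=0$.

Let $\mathfrak k\subset\End E$ be the bundle of complexified holonomy
algebras of $\nabla_0$. Lemma \ref{limit}, applied to $\End E$, shows that
$x$ takes values in the normalizer of $\mathfrak k$. As the holonomy is
unitary, this normalizer is the direct sum of $[\mathfrak k,\mathfrak k]$ and
the centralizer of $\mathfrak k$. The centralizer is a flat, hence trivial,
bundle, and has no $H^1$. So $x$ takes values in
$[\mathfrak k,\mathfrak k]$. Project it to a simple ideal $\h$ in which it is
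non-zero.
\end{proof}

\subsection{Proof of Theorem \ref{stable}}

Suppose that a Hermitian point of $\M$ is not isolated. Then its Yoneda cone
contains some $a\neq0$. The unitary representatives of
$\nabla_{ta,t\tau a}$, for real $t$, form a smooth non-constant curve in
$\M$. So $M$ is flexible, which proves (i).

For (ii), take $\h$ and $x$ from Lemma \ref{simplefactor}. Let $V$ be a
non-trivial representation of least dimension of the fibre of $\h$. Then
$\End V$ is multiplicity free. For the classical algebras this is the usual
decomposition of $V\otimes V^*$. For the exceptional algebras, the dimensions
of the irreducible summands are
\[
\begin{array}{ll}
 G_2:\ 1,7,14,27; & F_4:\ 1,26,52,273,324;\\
 E_6:\ 1,78,650; & E_7:\ 1,133,1463,1539;\\
 E_8:\ 1,248,3875,27000,30380. &
\end{array}
\]
The adjoint group acts on $\End V$. Let $B=\bigoplus_iF_i$ be the associated
Hermitian autodual bundle. Its summands are irreducible and pairwise
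non-isomorphic. We number them so that $F_0=\calo$ and $F_1=\h$.

Let $L:\h\to\End B$ be left multiplication, and put $a=L(x)$. Then
\[ a,\tau a\in C,\qquad \tau a=L(\tau x),\qquad [a,\tau a]=0 . \]
Let $a_{ij}$ be the block of $a$ in $\Hom(F_j,F_i)$, and put
$w_{ij}=\|a_{ij}\|^2$. By Schur's lemma each block of $L$ is a multiple of an
isometric embedding of $\h$. Since $L(y)^\dagger=L(y^\dagger)$, we get
$w_{ij}=w_{ji}$.

Join $i$ to $j$ when $w_{ij}>0$. The resulting graph is connected. Indeed, a
connected component defines a subspace of $\End V$ which is invariant under
both the left and the adjoint action of $\h$, and such a subspace is a
two-sided ideal. The vertex $0$ is joined only to the vertex $1$.

\medskip\noindent
{\bf The Hermitian connection.} Apply Lemma \ref{hermitian} to
$\mathfrak g=L(\h)$. For small $t>0$ and $0\le s\le t$, the connections
\[ \nabla^+_s=\nabla_{ta,\,s\tau a} \]
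are NHYM, and $\nabla^+_t$ is gauge equivalent to a Hermitian autodual
connection. By Lemma \ref{limit} and the connectedness of the graph,
$\nabla^+_t$ is irreducible for small $t$. Hence the holomorphic structure
$d_1+\gamma_1(ta)$ is stable.

\medskip\noindent
{\bf The second connection.} Put $\eps_0=-1$ and $\eps_i=1$ for $i\ne0$. Let
$g$ act on $F_i$ by the scalar $g_i=\eps_ie^{v_i}$, and put
\[ b(v)=g^{-1}(\tau a)g\in C . \]
Up to a non-zero constant independent of $i$, the trace of $\Lambda[a,b(v)]$
on $F_i$ is
\[ \sum_jw_{ij}\Bigl(\frac{g_i}{g_j}-\frac{g_j}{g_i}\Bigr). \]
These numbers vanish at $v=0$, and their differentials there are
$2\sum_jw_{ij}\eps_i\eps_j(v_i-v_j)$. Suppose that all the differentials
vanish on $v$. The equation with $i=0$ gives $v_0=v_1$. The only edge with a
negative weight then contributes nothing, and the remaining equations say
that $v$ is harmonic on a connected graph with positive weights. So $v$ is
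constant. By counting dimensions, $v\mapsto\Lambda[a,b(v)]$ is a submersion
onto $\HH^0_0$.

Next, $b(0)=\tau a-2(\tau a)_{01}-2(\tau a)_{10}$. Since $[a,\tau a]=0$, the
block of $[a,b(0)]$ in $\End F_1$ is the class of
\[ -2\bigl(a_{10}\wedge(\tau a)_{01}+(\tau a)_{10}\wedge a_{01}\bigr). \]
Identify $\End\h$ with $\h\otimes\h$ by the trace form. This class is then a
non-zero multiple of the image of $x\otimes\tau x+\tau x\otimes x$, which is
non-zero by Lemma \ref{product}.

Lemma \ref{branch} now gives NHYM connections
\[ \nabla^-_s=\nabla_{ta,\,sb(v(t,s))}, \]
which are not autodual for $s>0$. All the connections $\nabla^\pm_s$ have the
same stable $(0,1)$-part, and $\nabla^+_0=\nabla^-_0$. So $\nabla^+_t$ and
$\nabla^-_t$ are joined by a path in a fibre of $\pi$. Finally, $\gamma_2$
commutes with conjugation by parallel automorphisms. The operators $D_2$ of
$\nabla^+_t$ and $\nabla^-_t$ are therefore conjugate, and
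$\bar\pi(\nabla^-_t)=\bar\pi(\nabla^+_t)=\pi(\nabla^+_t)$. \qed

\section{An obstruction of order four.}\label{quartic}

In this section $n=1$, so that $\Lambda:\LL^2\to\LL^0$ is an isomorphism.
Let $X_1,X_2$ be variables and $S^p$ the space of forms of degree $p$ in
them. The quaternionic Dolbeault algebra is $\bigoplus_p\LL^p\otimes S^p$,
with differential $\delta=X_1d_1+X_2d_2$; its cohomology is
$\bigoplus_p\HH^p\otimes S^p$ (see \cite{MO}). The connection
$(d_1+\alpha,d_2+\beta)$ is autodual exactly when
$\theta=X_1\alpha+X_2\beta$ satisfies
\begin{equation}\label{mc}
 \delta\theta+\theta\wedge\theta=0 .
\end{equation}

\subsection{A cycle of four instantons}

Let $F_i$, $i\in\Z/4$, be pairwise non-isomorphic irreducible
$SU(2)$-instantons, and let $B=\bigoplus F_i$. Given
$x_i\in\HH^1(\Hom(F_{i+1},F_i))$, put
\[
 \psi_i=\Lambda(x_i\wedge x_{i+1}),\qquad \phi_i=G\psi_i,\qquad
 P_i=\int_M\tr(\phi_i\psi_{i+2}).
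\]
The bundle $\Hom(F_{i+2},F_i)$ has no parallel sections, so
$d_1d_2\phi_i=-x_i\wedge x_{i+1}$.

\begin{lemma}\label{pole}
The data can be chosen so that $P_1+P_2\ne0$.
\end{lemma}

\begin{proof}
For large charge, the moduli space of irreducible instantons is non-empty
\cite{T}. It is smooth and of positive dimension, and Riemann--Roch gives
$H^1(\Hom(F,F'))\ne0$ for any two of its points. Fix distinct points
$F_1,F_2,F_4$ and non-zero classes $x_1,x_4$. Let $F_3\ne F_1$ tend to $F_1$.
The spaces containing $x_2$ and $x_3$ have constant dimension, also in the
limit. So we may arrange that $x_2\to\tau x_1$ and $x_3\to\tau x_4$.

The number $P_2$ stays bounded, since it involves the Green operator of the
fixed bundle $\Hom(F_4,F_2)$. On $\Hom(F_3,F_1)$ exactly one eigenvalue
$\lambda>0$ of $\Delta$ tends to zero. A suitable unit eigensection $e$ tends
to a non-zero scalar, and
\[
 P_1=\lambda^{-1}\,(\psi_1,e)_{L^2}\int_M\tr(e\,\psi_3)+O(1).
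\]
The coefficient of $\lambda^{-1}$ tends to a non-zero multiple of
$\|x_1\|^2\|x_4\|^2$. Hence $|P_1|\to\infty$.
\end{proof}

Choose pairwise non-proportional linear forms $\ell_i\in S^1$, and put
$\theta_1=\sum\ell_ix_i$. Then $H(\theta_1\wedge\theta_1)=0$.

\begin{lemma}\label{arc}
If \eqref{mc} has a formal solution $\theta=\sum_{k\ge1}t^k\theta_k$ with
this $\theta_1$ and with $H\theta_2=0$, then $P_1+P_2=0$.
\end{lemma}

\begin{proof}
For $\ell=pX_1+qX_2$ put $d_\ell=pd_2-qd_1$, and let
$\langle\ell,\ell'\rangle=pq'-qp'$. Then
\[
 \delta d_\ell=\ell\,d_1d_2,\qquad
 d_\ell d_{\ell'}=\langle\ell,\ell'\rangle\,d_1d_2 .
\]
The form $\sum\ell_i\,d_{\ell_{i+1}}\phi_i$ has no harmonic part and solves
the second-order equation $\delta\theta_2=-\theta_1\wedge\theta_1$. By Remark
\ref{first}, after a gauge transformation $\exp(t^2u)$ we may assume that it
equals $\theta_2$.

The fourth-order equation is
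\[
 \delta\theta_4+\theta_1\wedge\theta_3+\theta_3\wedge\theta_1
 +\theta_2\wedge\theta_2=0 .
\]
Apply $\int\tr\Lambda$ to its block in $\End F_i$. The first term contributes
zero. The next two contribute $\ell_im_i-\ell_{i-1}m_{i-1}$, where
$m_i=\int\tr\Lambda(x_i\wedge(\theta_3)_{i+1,i})\in S^1$. Integrating the
last term by parts, we obtain
\[
 \ell_{i-1}m_{i-1}-\ell_im_i
 =P_i\,\langle\ell_{i+1},\ell_{i-1}\rangle\,\ell_i\ell_{i+2}.
\]
Hence $m_{i-1}=k_{i-1}\ell_i$ for some constants $k_i$, and
\[
 k_{i-1}\ell_{i-1}-k_i\ell_{i+1}
 =P_i\,\langle\ell_{i+1},\ell_{i-1}\rangle\,\ell_{i+2}.
\]
For $i=1$, pairing with $\ell_4$ gives
$k_1=-P_1\langle\ell_3,\ell_4\rangle$. For $i=2$, pairing with $\ell_3$ gives
$k_1=P_2\langle\ell_3,\ell_4\rangle$.
\end{proof}

\subsection{Proof of Theorem \ref{nonformal}}

Choose $B$ and the $x_i$ as in Lemma \ref{pole}. The Kuranishi space is
defined in $\HH^1\otimes S^1$ by the equation
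$\kappa(z)=H(\theta(z)\wedge\theta(z))=0$. Here $\theta(z)=z+O(|z|^2)$ is the
Kuranishi family, and $H\theta(z)=z$.

The quadratic term of $\kappa$ is $Q(z)=H(z\wedge z)$. Its cubic term
vanishes. Indeed, since $n=1$, \eqref{kahler} gives
$(\HH^1)^\perp=d_1\LL^0+d_2\LL^0$, and the product of such a form with a
harmonic form has no harmonic part.

Suppose that the germ is isomorphic to a quadratic cone. Lift the isomorphism
to the ambient spaces and remove its linear part. Comparing quadratic terms,
we obtain a formal automorphism $f=\mathrm{id}+f_2+f_3+\cdots$ such that the
components of $\kappa\circ f$ and of $Q$ generate the same ideal. This ideal
is homogeneous, so it contains the components of $dQ(f_2)$. Thus the formal
flow of the vector field $f_2$ preserves it. Composing $f$ with this flow at
time $-1$, we may assume that $f_2=0$.

Since $Q(\theta_1)=0$, the series $\theta(f(t\theta_1))$ solves \eqref{mc}.
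Its harmonic part is $t\theta_1+O(t^3)$, contrary to Lemmas \ref{pole} and
\ref{arc}.

Finally, the Kuranishi space is invariant under quasi-isomorphisms
\cite{GM2}. If the algebra were formal, its Kuranishi space would be the
quadratic cone $Q=0$. \qed

\section{Open questions.}\label{open}

Theorem \ref{every} needs no hypothesis beyond $n\ge2$, but Theorem
\ref{stable} produces stable counterexamples only on flexible manifolds. We
do not prove that every simple manifold is flexible. Nor does our method see
the components of $\M$ which miss the Hermitian locus.

\begin{question}
Let $M$ be simple, with $n\ge2$. Can a rigid stable bundle with
$SU(2)$-invariant $c_1$ and $c_2$ be the $(0,1)$-part of a non-autodual NHYM
connection?
\end{question}

\begin{question}
At a reducible Hermitian connection, which higher products determine the
autodual locus? By Theorem \ref{nonformal}, it is not in general the cone
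defined by the Yoneda bracket.
\end{question}

\end{document}
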